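\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}

\title[A Sharp Criterion for Collisions]{A Sharp Criterion for Collisions of Random Walks in Unimodular Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $k$ independent simple random walks on a unimodular random rooted graph collide infinitely often if and only if $\sum_n p_{2n}(\rho,\rho)^{k-1}=\infty$, provided that the root degree has a finite moment of order $2$ (for $k=2$) or $k/(k-2)$ (for $k\geq3$). This moment condition is optimal for every $k$. We also determine the growth rate of the number of collisions, and show that the hypothesis of finite expected degree in the theorem of Hutchcroft and Peres cannot be weakened to any smaller moment.
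\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a connected, locally finite graph and let $k\geq 2$. We say that $k$ independent simple random walks on $G$ \textbf{collide} at time $n$ if they are all at one vertex at that time. The graph has the \textbf{infinite $k$-collision property} if, for each choice of a common starting vertex, the walks collide infinitely often almost surely (a.s.). The \textbf{finite $k$-collision property} is defined analogously. On general graphs these properties are not determined by recurrence: Krishnapur and Peres \cite{KP} found a recurrent graph with the finite $2$-collision property and a transient graph with the infinite one.

Hutchcroft and Peres \cite{HP} proved that a recurrent unimodular random rooted graph $(G,\rho)$ with $\E[\deg(\rho)]<\infty$ has the infinite $2$-collision property a.s. In the other direction, Astoquillca and Martinez-Arevalo \cite{AM} proved the finite $2$-collision property when $\E[\deg(\rho)\sum_n p_n(\rho,\rho)]<\infty$, where $p_n$ denotes the $n$-step transition probabilities. They left open whether transience and $\E[\deg(\rho)]<\infty$ suffice. Collisions of three walks have been studied one graph at a time, by means of estimates specific to the graph: on $\Z$ \cite{BPS}, on combs \cite{CC,CD,DNNS}, and on the trace of a four-dimensional random walk \cite{CSW}.

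In this note we give a necessary and sufficient condition for any number of walks, and find the exact moment of the degree under which it holds. For $0\leq n\leq\infty$, put
\[ g_n(v)=\sum_{m=0}^n p_{2m}(v,v)^{k-1},\qquad\text{and let}\qquad \alpha_k=\begin{cases}2& k=2,\\ k/(k-2)& k\geq3.\end{cases}\]
Whether $g_\infty(v)$ is finite does not depend on $v$. For $k=2$, it is finite exactly when $G$ is transient.

\begin{theorem}\label{T:main}
Let $(G,\rho)$ be a unimodular random rooted graph and let $k\geq2$.
\begin{enumerate}
\item If $\E[\deg(\rho)]<\infty$, then $G$ has the infinite $k$-collision property a.s.\ on the event $g_\infty(\rho)=\infty$.
\item If $\E[\deg(\rho)^{\alpha_k}]<\infty$, then $G$ has the finite $k$-collision property a.s.\ on the event $g_\infty(\rho)<\infty$.
\end{enumerate}
\end{theorem}

The theorem of \cite{HP} is part (1) with $k=2$. Taking both parts together, the infinite $2$-collision property is \emph{equivalent} to recurrence when $\E[\deg(\rho)^2]<\infty$. This applies, for example, to an infinite cluster of any translation-invariant long-range percolation on $\Z^d$ with summable edge probabilities, without the heat kernel estimates used in \cite{AM}.

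One would like this equivalence to hold for every unimodular graph. It fails in both directions as soon as the moment conditions are relaxed.

\begin{theorem}\label{T:sharp}
Let $\varphi:\N\to[0,\infty)$.
\begin{enumerate}
\item If $\varphi(d)=o(d)$, there is a recurrent unimodular random rooted simple graph with $\E[\varphi(\deg(\rho))]<\infty$ that has the finite $2$-collision property a.s.
\item If $k\geq2$ and $\varphi(d)=o(d^{\alpha_k})$, there is a unimodular random rooted simple graph with $\E[\deg(\rho)+\varphi(\deg(\rho))]<\infty$ and $g_\infty(\rho)<\infty$ a.s.\ that has the infinite $k$-collision property a.s.
\end{enumerate}
\end{theorem}

Part (2) with $k=2$ answers the question of \cite{AM} in the negative. The optimal exponents $\alpha_k=2,3,2,\frac53,\frac32,\ldots$ are not monotone in $k$.

The series $g_n$ also tells us how many collisions there are. This is most naturally stated for reversible random rooted graphs, which are unimodular graphs biased by the degree (see Section~\ref{S:def}). Let $N_n$ be the number of times in $\{0,\ldots,n\}$ at which $k$ independent walks started at $\rho$ collide.

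\begin{theorem}\label{T:rate}
Let $(G,\rho)$ be a reversible random rooted graph and let $k\geq2$. For all $0\leq n\leq\infty$ and $a,M>0$,
\[ \Prob\big(N_n\leq a,\ g_n(\rho)\geq Ma\big)\leq \frac1M,\qquad
\Prob\big(g_n(\rho)\leq a,\ N_n\geq Ma\big)\leq \frac{3\,\E[\deg(\rho)^{k-1}]}{\sqrt M}.\]
\end{theorem}

Thus, if $\E[\deg(\rho)^{k-1}]<\infty$ and $(a_n)$ is any deterministic positive sequence, then $\log(N_n/a_n)$ is tight if and only if $\log(g_n(\rho)/a_n)$ is tight. The same estimates give a criterion with no moment hypothesis, and an almost sure growth rate.

\begin{corollary}\label{C}
Let $(G,\rho)$ be a reversible random rooted graph and let $k\geq2$.
\begin{enumerate}
\item Almost surely, $g_\infty(\rho)=\infty$ if and only if there is a $D<\infty$ such that the walks collide infinitely often at vertices of degree at most $D$.
\item If $\E[\deg(\rho)^{k-1}]<\infty$, then a.s.\ $(\log n)^{-6}\leq N_n/g_n(\rho)\leq(\log n)^6$ for all large $n$.
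\end{enumerate}
\end{corollary}

For instance, the uniform spanning tree of $\Z^2$ has $p_{2n}(\rho,\rho)=n^{-8/13+o(1)}$ a.s.\ \cite{BM}. Two walks on it therefore collide $n^{5/13+o(1)}$ times by time $n$, while three walks collide finitely often.

Section~\ref{S:ext} treats networks and continuous time, and shows that part (1) of Theorem~\ref{T:main} does not require the walk to be reversible.

\begin{remark}
We prove that the first moment in Theorem~\ref{T:main}(1) is optimal only for $k=2$. We leave this open for $k=3$; for $k\geq4$, every infinite graph has $g_\infty<\infty$ by \eqref{eq:sqrt} below. Also, Theorem~\ref{T:rate} compares $N_n$ and $g_n(\rho)$ at deterministic levels $a$, and we do not claim that $\log(N_n/g_n(\rho))$ is always tight.
\end{remark}

\subsection{Definitions}\label{S:def}
We follow \cite{AL}. All graphs are connected and locally finite and have at least one edge. A \textbf{random rooted graph} $(G,\rho)$ is a random isomorphism class of graphs with a distinguished vertex. It is \textbf{unimodular} if it satisfies the \textbf{Mass-Transport Principle}
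\[\E\Big[\sum_v f(G,\rho,v)\Big]=\E\Big[\sum_u f(G,u,\rho)\Big]\]
for every nonnegative measurable isomorphism-invariant function $f$. Local limits of finite graphs with uniformly chosen roots are unimodular. The random rooted graph is \textbf{reversible} if $(G,\rho,X_n)$ and $(G,X_n,\rho)$ have the same law for every $n$, where $X$ is a simple random walk started at $\rho$. Biasing by $\deg(\rho)$ turns a unimodular law with finite expected degree into a reversible law with the same null sets \cite[Proposition 2.5]{BC}.

We write $\bP_v$ for the law of one or several independent walks started at $v$ on a fixed graph, and $\Prob,\E$ when the graph is averaged over as well. The \textbf{volume} $\vol(W)$ of a set of vertices is the sum of their degrees. It suffices to check either collision property at one starting vertex, since with positive probability the walks all follow the same path to any other given vertex.

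We use two standard consequences of the symmetry of $\deg(u)p_m(u,v)$. First, $p_{2m}(v,v)$ is nonincreasing in $m$. Second, by splitting paths at time $i=\lfloor m/2\rfloor$ and applying Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\deg(u)p_m(u,v)\leq\sqrt{\deg(u)p_{2i}(u,u)\cdot\deg(v)p_{2i}(v,v)}.
\end{equation}
Both hold for any reversible Markov chain, with its reversing measure in place of $\deg$.

\section{Proofs of Theorems \ref{T:main} and \ref{T:rate}}
Given a measurable set $B$ of rooted graphs, write $v\in B$ if $(G,v)\in B$. Let $N_n^B$ be the number of collisions at vertices of $B$ up to time $n$.

\begin{proposition}\label{P}
Let $(G,\rho)$ be reversible. For all $B$, all $0\leq n\leq\infty$ and all $a,M>0$,
\begin{align}
\E\big[g_n(\rho);\ \rho\in B,\ N^B_n\leq a\big]&\leq a,\label{eq:lower}\\
\E\big[\deg(\rho)^{k-1};\ \rho\in B,\ g_n(\rho)\leq a,\ N^B_n\geq Ma\big]&\leq\frac{3}{\sqrt M}\,\E\big[\deg(\rho)^{k-1};\ \rho\in B\big].\label{eq:upper}
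\end{align}
\end{proposition}

\begin{proof}
The proof of \eqref{eq:lower} refines the last-collision argument of \cite{HP}. Let $q(v)=\one_B(v)\bP_v(N_n^B\leq a)$. Call a time $m\leq n$ \emph{late} if the walks collide in $B$ at time $m$ and have at most $a$ collisions in $B$ during $[m,m+n]$. If $m$ is the first late time, then all late times lie in $[m,m+n]$, so there are at most $a$ of them. By the Markov property,
\[a\geq\sum_{m=0}^n\sum_v p_m(\rho,v)^kq(v).\]
Taking expectations and using reversibility gives
\[a\geq\sum_{m=0}^n\E\big[p_m(\rho,X_m)^{k-1}q(X_m)\big]=\sum_{m=0}^n\E\big[q(\rho)\,p_m(X_m,\rho)^{k-1}\big].\]
Given $(G,\rho)$, the mean of $p_m(X_m,\rho)$ is $p_{2m}(\rho,\rho)$. By Jensen's inequality the right side is at least $\E[q(\rho)g_n(\rho)]$, which proves \eqref{eq:lower}.

For \eqref{eq:upper}, write $\Eb[F]=\E[\deg(\rho)^{k-1}F]$ and $\Delta=\Eb[\one_B(\rho)]$, which we may assume is finite. Let
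\[K(u,W)=\sum_{m=0}^n\sum_{v\in W}p_m(u,v)^k\]
be the expected number of collisions in $W$ up to time $n$, for walks started at $u$. For measurable sets $U$ and $W$,
\begin{equation}\label{eq:sym}
\Eb\big[\one_U(\rho)K(\rho,W)\big]=\sum_{m=0}^n\E\Big[\one_U(\rho)\one_W(X_m)\big(\deg(\rho)p_m(\rho,X_m)\big)^{k-1}\Big].
\end{equation}
By reversibility, this is symmetric in $U$ and $W$.

Let $A=\{v\in B:g_n(v)\leq a\}$ and $f_m(v)=\one_A(v)\big(\deg(v)p_{2\lfloor m/2\rfloor}(v,v)\big)^{k-1}$. Since $f_m(X_m)$ and $f_m(\rho)$ have the same law, \eqref{eq:sym}, \eqref{eq:CS} and Cauchy--Schwarz give
\[\Eb\big[\one_A(\rho)K(\rho,A)\big]\leq\sum_{m=0}^n\E\sqrt{f_m(\rho)f_m(X_m)}\leq\sum_{m=0}^n\E[f_m(\rho)]\leq2a\Delta.\]
Hence the set $A'=\{v\in A:K(v,A)\leq a\sqrt M\}$ satisfies
\begin{equation}\label{eq:bad}
\Eb[\one_{A\setminus A'}(\rho)]\leq2\Delta/\sqrt M.
\end{equation}
Applying the strong Markov property at the first collision in $A'$ shows that $K(v,A')\leq a\sqrt M$ for \emph{every} vertex $v$. By the symmetry of \eqref{eq:sym},
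\begin{equation}\label{eq:good}
\Eb\big[\one_{A'}(\rho)N_n^B\big]=\Eb\big[\one_{A'}(\rho)K(\rho,B)\big]=\Eb\big[\one_B(\rho)K(\rho,A')\big]\leq a\sqrt M\,\Delta.
\end{equation}
Now \eqref{eq:upper} follows from \eqref{eq:bad}, \eqref{eq:good} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate} and Corollary \ref{C}]
The theorem follows by taking $B$ to be the set of all rooted graphs. For part (1) of the corollary, take $n=\infty$ and $B=\{v:\deg(v)\leq D\}$. On the event $\rho\in B$, \eqref{eq:lower} shows that $N_\infty^B=\infty$ a.s.\ when $g_\infty(\rho)=\infty$. Letting $M\to\infty$ in \eqref{eq:upper} shows that $N^B_\infty<\infty$ a.s.\ otherwise.

For part (2), apply the theorem with $n=2^i$, $M=i^5$ and $a=2^j$ for $0\leq j\leq i+1$. The resulting bounds are summable over $i$ and $j$, and both $N_n$ and $g_n(\rho)$ lie in $[1,n+1]$. By Borel--Cantelli, a.s.\ $N_{2^i}$ and $g_{2^i}(\rho)$ are within a factor $2i^5$ of each other for all large $i$. The claim follows because both sequences are nondecreasing and $g_{2n}\leq2g_n$.
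\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) follows by biasing by the degree and applying Theorem~\ref{T:rate} with $n=\infty$. So does part (2) for $k\in\{2,3\}$: in these cases $\alpha_k=k$, so the biased law has a finite moment of order $k-1$.

Now let $k\geq4$ and $\alpha=\alpha_k\in(1,2]$. Finite graphs have $g_\infty=\infty$, so we may condition on $G$ being infinite. We use two known results. The first is that, for an absolute constant $C$, every infinite graph satisfies
\begin{equation}\label{eq:sqrt}
p_n(u,w)\leq C\deg(w)\,n^{-1/2}\qquad(n\geq1);
\end{equation}
see \cite[Chapter 6]{LP}. The second is Stein's maximal inequality \cite{Stein}: if $P$ is the transition operator of the walk and $\|\cdot\|_s$ is the $\ell^s$ norm with respect to the measure $\deg$, then $\|\sup_{n\geq0}P^nf\|_s\leq C_s\|f\|_s$ for $f\geq0$ and $s>1$, where $C_s$ depends only on $s$. (Apply Stein's theorem for $P^2$ to $f$ and $Pf$.)

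Fix a vertex $w$ of degree $d$. Let $h_n(u)=p_n(u,w)/d$ and $h_T^*=\sup_{n\geq T}h_n$. We have $h_{n+1}=Ph_n$, $\|h_T\|_1=1$ and $\|h_T\|_\infty\leq CT^{-1/2}$, so that $\|h_T^*\|_s^s\leq C_s'T^{-(s-1)/2}$. For $1<s\leq k$, the probability that walks started at $u$ collide at $w$ during $[T,2T)$ is at most
\[\min\big\{1,\,Td^kh_T^*(u)^k\big\}\leq T^{s/k}d^sh_T^*(u)^s.\]
Therefore
\[\sum_u\deg(u)\,\bP_u\big(\text{collision at $w$ during $[T,2T)$}\big)\leq C_s'\,d^s\,T^{(1-s/\alpha)/2}.\]
Sum over $T=1,2,4,\ldots$, using $s=(1+\alpha)/2<\alpha$ when $T\leq d^{2\alpha}$ and $s=k>\alpha$ when $T>d^{2\alpha}$. Both geometric sums are at most a constant times $d^\alpha$.

Let each vertex $u$ send to each vertex $w$ the mass
\[\deg(u)\,\bP_u(\text{collision at $w$ at some positive time}).\]
We have shown that $w$ receives at most a constant times $\deg(w)^\alpha$. By the Mass-Transport Principle, the mass sent by $\rho$ is a.s.\ finite, so collisions a.s.\ occur at only finitely many vertices. By \eqref{eq:sqrt}, each vertex is a.s.\ the site of only finitely many collisions.
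\end{proof}

\begin{remark}
For $k=2$, the finite collision property holds for a transient unimodular graph as soon as $\E[\deg(\rho)\min\{\deg(\rho),g_\infty(\rho)\}]<\infty$. This contains both Theorem~\ref{T:main}(2) for $k=2$ and the discrete-time result of \cite{AM}. To see it, pass to the reversible law and let $W=\{v:\deg(v)>g_\infty(v)\}$. As in \cite{AM}, reversibility gives $\E[N^W_\infty]=\E[g_\infty(\rho);\rho\in W]<\infty$. The other collisions are a.s.\ finite in number by \eqref{eq:upper}, applied with $B=W^c\cup\{v:\deg(v)\leq D\}$ for each $D$.
\end{remark}

\section{Proof of Theorem \ref{T:sharp}}
\subsection{Canopy graphs}
Both examples are variants of the canopy tree \cite{AW}. Take integers $b_j\geq2$ and $c_j\geq1$ and even integers $\ell_j\geq2$, for $j\geq0$. Start from the tree whose vertices, called \textbf{nodes}, have levels $0,1,2,\ldots$, in which every node has a parent one level up and every node of level $j+1$ has $b_j$ children. Replace the edge from each node of level $j$ to its parent by a \textbf{link} consisting of $c_j$ parallel paths of length $\ell_j$. The resistance of this link is $r_j=\ell_j/c_j$. We may also attach to each node of level $j$ a finite graph that depends only on $j$. Call the resulting graph $G$.

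The \textbf{cell} of a node consists of the node, its attached graph, and the interior vertices of the link to its parent. Let $s_j$ be the number of vertices in a cell of level $j$. Let $\Lambda$ be the set of nodes of level $0$, and let $L_j=b_0\cdots b_{j-1}\geq2^j$ be the number of these below a node of level $j$. Fix $o\in\Lambda$, with ancestors $o=o_0,o_1,\ldots$, and let $G_j$ be the union of the cells of $o_j$ and its descendants. We always assume that
\[Z=\sum_j s_j/L_j<\infty.\]
Choose the root $\rho$ by giving each vertex in the cell of $o_j$ probability $1/(ZL_j)$. Then $(G,\rho)$ is the local limit of the graphs $G_j$ with uniform roots, so it is unimodular.

Let $J_n$ be the largest $j$ such that a walk started at $o$ has visited $o_j$ by time $n$.

\begin{lemma}\label{L}
For every vertex $w$ and all $j,n\geq0$,
\begin{align}
\sum_{m\geq0}\bP_o(X_m=w,\,J_m=j)&\leq r_j\deg(w)\one(w\in G_j),\label{eq:visits}\\
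\bP_o(X_n=w,\,J_n\geq j)&\leq\frac{\deg(w)}{L_j\deg(o)}\,\bP_w(X_n\in\Lambda).\label{eq:spread}
\end{align}
Moreover, $\sum_np_n(o,o)^2<\infty$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:visits} is the expected number of visits to $w$ by a walk started at $o_j$ and killed at $o_{j+1}$. It vanishes for $w\notin G_j$. Otherwise it is $\deg(w)$ times the voltage at $w$ for a unit current from $o_j$ to the grounded vertex $o_{j+1}$, and this voltage is at most $r_j$.

The hitting time of $o_j$ has the same law from each of the $L_j$ elements of $\Lambda$ below $o_j$. So the left side of \eqref{eq:spread} is unchanged if $o$ is replaced by any of them. It is therefore at most $L_j^{-1}\sum_{o'\in\Lambda}p_n(o',w)$, which equals the right side by reversibility.

Finally, for any set $W$,
\begin{equation}\label{eq:square}
\bP_o(X_n\in W)^2\leq2\sum_j\bP_o(X_n\in W,\,J_n=j)\,\bP_o(X_n\in W,\,J_n\geq j).
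\end{equation}
Taking $W=\{o\}$ gives $\sum_np_n(o,o)^2\leq2\deg(o)\sum_jr_j/L_j$, which is finite since $r_j\leq s_j$.
\end{proof}

\subsection{A recurrent graph with finitely many collisions}
The idea is that the walks spend most of their time in large cliques, and rarely in the same one.

Let $b_j=\ell_j=2$, so that $L_j=2^j$. For a set $\Gamma\subseteq\N$ to be chosen later, let $c_j=1$ if $j\in\Gamma$ and $c_j=(j+1)^2$ otherwise. Let $S$ be an infinite set of even integers, all at least $100$. For $i\in S$, join each node of level $i$ by a path of length $R_i=(i+1)^2$, the \textbf{handle}, to one vertex, the \textbf{entrance}, of its own copy of the complete graph on $D_i=2^{i/2}$ vertices. This clique has volume between $2^{i-1}$ and $2^i$. Since $\varphi(d)=o(d)$, we can fix $S$ so sparse that
\[\sum_{i\in S}\frac{\varphi(D_i)+\varphi(D_i-1)}{D_i}<\infty.\]
Outside its clique, a cell of level $i$ contains one vertex of degree at most $4(i+1)^2$ and at most $2(i+1)^2$ vertices of degree $2$. Hence $Z<\infty$ and $\E[\varphi(\deg(\rho))]<\infty$ for every $\Gamma$. If $\Gamma$ is infinite then $\sum_jr_j=\infty$, and $G$ is recurrent. Note that $\deg(o)=1$.

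\medskip
\emph{Step 1: an estimate uniform in $\Gamma$.} Say that two vertices have the same \textbf{type} if they have the same level and the same role: node, link vertex, $t$-th handle vertex, entrance, or other clique vertex. The type of $X_n$ is an irreducible Markov chain. It is reversible with respect to the measure $\pi$ that gives a type of level $i$ the mass $2^{-i}$ times the volume of the vertices of that type in one cell. Each $i\in S$ contributes mass at least $1/2$, so $\pi$ is infinite and the chain is not positive recurrent. Hence $\bP_o(X_{2m}\in\Lambda)$ decreases to $0$ as $m\to\infty$.

This probability depends on only finitely many of the $c_j$, so it is a continuous function of $\Gamma\in\{0,1\}^{\N}$. By Dini's theorem,
\[\eta_m:=\sup_\Gamma\bP_o(X_{2m}\in\Lambda)\downarrow0.\]
Let $w$ have level $i$. Its type has mass at least $2^{-i}$ and $\pi(\Lambda)=1$, so \eqref{eq:CS} for the type chain gives $\bP_w(X_n\in\Lambda)\leq(2^i\eta_{\lfloor n/2\rfloor})^{1/2}$. Since $J_n\geq j$ forces $n\geq2j$, \eqref{eq:spread} yields
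\begin{equation}\label{eq:eps}
\bP_o(X_n=w,\,J_n\geq j)\leq2^{-j}\deg(w)\,\varepsilon_{i,j},\qquad\varepsilon_{i,j}:=\min\big\{1,(2^i\eta_j)^{1/2}\big\}.
\end{equation}

Partition the vertices into \textbf{sites}: each attached clique is a site, and each remaining vertex is a site by itself. Two walks \textbf{meet} in a site $W$ when both are in $W$ at the same time. Let $I(W)$ be the expected number of meetings in $W$ of two walks started at $o$. By \eqref{eq:square}, \eqref{eq:visits} and \eqref{eq:eps}, a site of level $i$ satisfies
\begin{equation}\label{eq:I}
I(W)\leq2\vol(W)^2\sum_j\one(W\subseteq G_j)\,r_j2^{-j}\varepsilon_{i,j}<\infty.
\end{equation}

\medskip
\emph{Step 2: meetings in a clique come in large groups.} Let $W$ be a clique of level $i$ with entrance $x_0$, and write $R=R_i$. We claim that
\begin{equation}\label{eq:sticky}
\bP_x(X_n\in W)\geq1/4\qquad\text{for all $x\in W$ and $n\leq R\vol(W)/8$.}
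\end{equation}
Start a walk from the measure $\mu=\deg/\vol(W)$ on $W$. Since $\deg$ is invariant, $\bP_\mu(X_n=w)\leq\deg(w)/\vol(W)$ for all $n$ and $w$. From $x_0$, the walk crosses the whole handle before returning to $x_0$ with probability $1/(R\deg(x_0))$. A walk outside $W$ is either in the interior of the handle or has crossed it, so for $n$ as in \eqref{eq:sticky},
\[\bP_\mu(X_n\notin W)\leq\frac{2R}{\vol(W)}+\frac{n}{R\vol(W)}\leq\frac14.\]
The vertices of $W\setminus\{x_0\}$ are interchangeable and carry at least half of $\mu$, so $\bP_x(X_n\in W)\geq1/2$ for each of them. From $x_0$, the first step goes to one of them with probability at least $1/2$. This proves \eqref{eq:sticky}.

By the strong Markov property, the probability that the two walks ever meet in a site $W$ is at most $a(W)I(W)$, where $a(W)=128/(R_i\vol(W))$ for a clique of level $i$ and $a(W)=1$ for a single vertex.

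\medskip
\emph{Step 3: the choice of $\Gamma$.} The sum of $a(W)\vol(W)^2$ over the sites in a cell of level $i$ is at most $C2^i(i+1)^{-2}$, for an absolute constant $C$. For $i\leq j$ there are $2^{j-i}$ cells of level $i$ in $G_j$. By \eqref{eq:I}, the expected number of sites in which the walks ever meet is at most
\[2C\sum_jr_j\delta_j,\qquad\text{where}\qquad\delta_j=\sum_{i\geq0}\frac{\varepsilon_{i,j}}{(i+1)^2}.\]
The numbers $\delta_j$ do not depend on $\Gamma$, and they tend to $0$ by dominated convergence. Choose an infinite set $\Gamma$ with $\sum_{j\in\Gamma}\delta_j<\infty$. Since $r_j=2(j+1)^{-2}$ for $j\notin\Gamma$, we get $\sum_jr_j\delta_j<\infty$. So the walks a.s.\ meet in only finitely many sites, and by \eqref{eq:I} they meet finitely often in each. This proves part (1). \qed

\subsection{Infinitely many collisions with a convergent series}
Here the collisions take place at a sparse sequence of nodes of very large degree. Fix $k\geq2$ and let $\alpha=\alpha_k>1$. Replacing $\varphi(d)$ by $\varphi(d)+d$, we need only make $\E[\varphi(\deg(\rho))]$ finite. We write $\lesssim$ and $\gtrsim$ for inequalities up to constants that depend only on $k$.

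No graphs are attached to the nodes. Start from the default values $b_j=\ell_j=2$ and $c_j=(j+1)^2$. For $i=1,2,\ldots$ in turn, we choose a level $j=j_i\geq j_{i-1}+2$, with $j_0=0$, and make two changes.
\begin{itemize}
\item Let $b_j$ be the least positive integer such that $D^\alpha\geq8^iL$, where $D=b_jc_j$ and $L=b_jL_j=L_{j+1}$.
\item If $k=2$, let $c_{j+1}=2^{i+1}$. If $k\geq3$, let $c_{j+1}=1$ and $\ell_{j+1}=2\lceil2^{-i}L\rceil$.
\end{itemize}
We call the nodes of level $j+1$ \textbf{hubs}, and put $\theta=D/L=c_j/L_j$. If $k=2$, then $r_{j+1}=2^{-i}$ and $D\theta\geq8^i$. If $k\geq3$, then $r_{j+1}\geq2^{-i}L$ and $D\theta^{k-1}=D^k/L^{k-1}\geq8^i/L$. In both cases
\begin{equation}\label{eq:key}
r_{j+1}D\,\theta^{k-1}\geq4^i.
\end{equation}

With the earlier choices fixed, letting $j\to\infty$ gives $b_j\to\infty$, $\theta\to0$, $D^\alpha/L\to8^i$ and $\theta\sum_{m\leq j}r_mL_m\to4$. We can therefore take $j_i$ so large that
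\begin{equation}\label{eq:choice}
b_j\geq2,\quad c_{j+1}\leq c_j,\quad\theta\leq2^{-i},\quad\varphi(D+c_{j+1})\leq2^{-i}L,\quad\sum_{m\leq j}r_mL_m\leq\frac5\theta.
\end{equation}
The construction gives $\sum_mc_m\ell_m/L_m\lesssim1$. Consequently $Z<\infty$, and the number $E_m$ of edges with an endpoint in $G_m$ satisfies $L_m\leq E_m\lesssim L_m$. Hubs have degree $D+c_{j+1}\in[D,2D]$, other nodes of level $m$ have degree at most $3(m+1)^2$, and all remaining vertices have degree $2$. Hence $\E[\varphi(\deg(\rho))]<\infty$ by \eqref{eq:choice}. Also $g_\infty<\infty$. For $k=2$ this holds because $\sum_mr_m<\infty$, and for $k\geq3$ it follows from Lemma~\ref{L}.

It remains to prove the infinite $k$-collision property. Fix a large $i$ and consider the hub $z=o_{j+1}$. Let $u_n=p_n(z,z)$ and $T=2\lceil\theta^{-k}\rceil$. The graph $G$ is bipartite, so $u_n=0$ for odd $n$. Let $H$ be the finite graph formed by $z$ and everything below it.

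\medskip
\emph{Step 1: upper bounds.} By the commute time identity, a walk started at a node of level $m$ reaches its parent in expected time at most $2r_mE_m$. From inside a link of level $m$, it reaches an endpoint in expected time at most $\ell_m^2\leq r_mE_m$. By \eqref{eq:choice}, the hitting time $\tau_z$ of $z$ therefore satisfies
\begin{equation}\label{eq:hit}
\max_{x\in H}\mathbf E_x[\tau_z]\lesssim1/\theta.
\end{equation}

For the walk on $H$, the stationary probability of $z$ is at most $\theta$. Start this walk at $z$, and let $\sigma$ be the time of its first visit to $z$ after time $m$. By the occupation identity \cite[Proposition 2.3]{AF}, the expected number of visits to $z$ before time $\sigma$ is at most $\theta\,\mathbf E_z[\sigma]\lesssim\theta m+1$. For the walk on $G$, each visit to $z$ starts an excursion into $H$ with probability at least $1/2$, and these excursions, concatenated, form an initial segment of a walk on $H$. Thus
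\begin{equation}\label{eq:sumu}
\sum_{n\leq m}u_n\lesssim\theta m+1.
\end{equation}
Since $u_{2n}$ is nonincreasing, it follows that $u_n\lesssim\theta+1/(n+1)$, and hence
\begin{equation}\label{eq:second}
\sum_{n\leq T}u_n^k\lesssim T\theta^k+1\lesssim1.
\end{equation}

\medskip
\emph{Step 2: a lower bound.} From $z$, the walk reaches the parent of $z$ before returning to $z$ with probability $1/(r_{j+1}\deg(z))$. By \eqref{eq:sumu} and \eqref{eq:key}, the probability that it leaves $G_{j+1}$ by time $T$ is
\[\lesssim\frac{\theta T+1}{r_{j+1}D}\lesssim4^{-i}.\]
By Cauchy--Schwarz, for large $i$,
\[u_T=\deg(z)\sum_w\frac{p_{T/2}(z,w)^2}{\deg(w)}\geq\frac{D\,\bP_z(X_{T/2}\in G_{j+1})^2}{\vol(G_{j+1})}\gtrsim\theta.\]
So $u_n\gtrsim\theta$ for all even $n\leq T$. By \eqref{eq:hit}, $\bP_x(\tau_z\leq T/2)\geq1/2$ for all $x\in H$ when $i$ is large. Therefore $p_n(x,z)\gtrsim\theta$ for all $x\in H$ and all $n\in[T/2,T]$ with the same parity as the distance from $x$ to $z$.

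\medskip
\emph{Step 3: conclusion.} Start $k$ walks at any vertices of $H$ on the same side of the bipartition, and let $Y$ count their collisions at $z$ up to time $T$. Step 2 gives $\mathbf E[Y]\gtrsim T\theta^k\gtrsim1$. The strong Markov property and \eqref{eq:second} give $\mathbf E[Y\mid Y>0]\lesssim1$. Hence $\bP(Y>0)\geq\gamma$ for some $\gamma=\gamma(k)>0$.

Every fixed vertex lies in $H$ for all large $i$. So, from any starting positions on the same side of the bipartition, the walks collide at infinitely many hubs with probability at least $\gamma$. For walks with a common starting vertex, the conditional probability of infinitely many collisions given the first $n$ steps is thus at least $\gamma$ for every $n$. By L\'evy's zero--one law, they collide infinitely often a.s. This proves part (2). \qed

\section{Extensions}\label{S:ext}
\subsection{Networks and continuous time}
A \textbf{network} $(G,c)$ is a graph with positive conductances $c(e)$ on its edges. Its random walk is reversible with respect to the total conductance $c(v)$ at $v$. The proof of Proposition~\ref{P} used only that the walk is reversible and that $(G,\rho,X_m)$ and $(G,X_m,\rho)$ have the same law. It therefore applies to reversible random rooted networks with $c(v)$ in place of $\deg(v)$, and gives the following.

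\begin{theorem}
A reversible random rooted network has the infinite $k$-collision property a.s.\ on the event $g_\infty(\rho)=\infty$. If $\E[c(\rho)^{k-1}]<\infty$, it has the finite $k$-collision property a.s.\ on the complementary event.
\end{theorem}

Now consider the continuous-time walk that crosses each edge $e$ at rate $c(e)$, with transition probabilities $p_t$. Here no moment condition is needed.

\begin{theorem}
Let $(G,c,\rho)$ be a unimodular random rooted network on which the continuous-time walk a.s.\ does not explode. Almost surely, the set of times at which $k$ independent walks started at $\rho$ collide has infinite Lebesgue measure if and only if $\int_0^\infty p_t(\rho,\rho)^{k-1}\,\mathrm dt=\infty$.
\end{theorem}

\begin{proof}
The matrices $p_t$ are symmetric and stochastic. By the Mass-Transport Principle, the proof of Proposition~\ref{P} applies to the walks observed at integer times, with $\deg$ replaced by $1$. Since $p_t(\rho,\rho)$ is nonincreasing, the integral is finite exactly when $g_\infty(\rho)$ is.

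If it is finite, then \eqref{eq:bad} and \eqref{eq:good} show that $\sum_n\sum_vp_n(\rho,v)^k<\infty$ a.s. The sum $\sum_vp_t(\rho,v)^k$ is nonincreasing in $t$, so the set of collision times has finite expected measure given the network.

If it is infinite, then by \eqref{eq:lower} there are a.s.\ infinitely many collisions at integer times. We finish as in \cite{HP}. The positions of the walks at time $1$ have full support, so the same holds from any starting positions. Hence for each $s\in[0,1]$ there are a.s.\ infinitely many collisions in $s+\N$. Integrating over $s$ gives the claim.
\end{proof}

\subsection{Non-reversible walks}
Suppose that $(G,\rho)$ is unimodular and carries marks, in the sense of \cite{AL}, that specify an irreducible transition matrix $p$ on its vertices and a positive stationary measure $\pi$ for $p$. Doubly stochastic walks in stationary environments on $\Z^d$ are examples, with $\pi\equiv1$. The link between forward collisions and the time-reversed chain that we use below also appears in the work of Halberstam and Hutchcroft \cite{HH} on dynamic conductances.

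\begin{theorem}
If $\E[\pi(\rho)]<\infty$, then a.s.\ on the event $g_\infty(\rho)=\infty$, $k$ independent copies of the chain started at $\rho$ collide infinitely often. In particular, two copies of a recurrent chain collide infinitely often a.s.
\end{theorem}

\begin{proof}
Let $p^*(u,v)=\pi(v)p(v,u)/\pi(u)$ be the reversed chain. Define
\[\beta(v)=\pi(v)^{k-1}\sum_{m\geq0}\sum_u\pi(u)^{1-k}p_m(v,u)^k,\]
and define $\beta^*$ in the same way from $p^*$. With $x(u)=p_m(v,u)/\pi(u)$ and $y(u)=p_m^*(v,u)/\pi(u)$, we have $p_{2m}(v,v)=\pi(v)\sum_u\pi(u)x(u)y(u)$. Jensen's inequality for the probability measure $\pi x$, together with $xy^{k-1}\leq x^k+y^k$, gives $g_\infty\leq\beta+\beta^*$.

Let $B$ be a measurable set on which $\pi$ is bounded. For $v\in B$, let $q(v)$ be the probability that $k$ chains started at $v$ never collide in $B$ at a positive time, and let $q(v)=0$ for $v\notin B$. Define $q^*$ likewise from $p^*$. In the transport $\pi(u)\sum_mp_m(u,v)^kq(v)$, the vertex $u$ sends at most $\pi(u)$, by the last-collision decomposition, and $v$ receives $\pi(v)q(v)\beta^*(v)$. Applying this to both chains,
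\[\E[\pi(\rho)q(\rho)\beta^*(\rho)]<\infty\qquad\text{and}\qquad\E[\pi(\rho)q^*(\rho)\beta(\rho)]<\infty.\]
Next, let each $u\in B$ send to $v$ the mass $\pi(u)^k$ times the probability that the first collision in $B$ at a positive time occurs at $v$. Reversing paths shows that $v\in B$ receives $\pi(v)^k(1-q^*(v))$. Since $\pi$ is bounded on $B$, it follows that
\[\E[\pi(\rho)^kq(\rho)]=\E[\pi(\rho)^kq^*(\rho)].\]

If $B=\{\beta^*=\infty,\ \pi\leq D\}$, then $q(\rho)=0$ a.s. If $B=\{\beta=\infty,\ \pi\leq D\}$, then $q^*(\rho)=0$ a.s., and so again $q(\rho)=0$ a.s. In either case $q$ a.s.\ vanishes at every vertex \cite[Lemma 2.3]{AL}, so chains started at a vertex of $B$ collide infinitely often. When $g_\infty(\rho)=\infty$, the root lies in one of these sets for some integer $D$. The last assertion holds because a recurrent chain has $\sum_mp_{2m}(\rho,\rho)=\infty$.
\end{proof}

The converse does need reversibility: the biased walk on $\Z$ is transient, but two copies of it collide infinitely often.

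\end{document}
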